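\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ho}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}

\title[The Nachbin topology and bounded approximation]{On the Nachbin topology and the bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic mappings, Nachbin topology, approximation properties, Runge approximation}

\begin{document}

\begin{abstract}
Let $U$ be an open subset of a separable complex Banach space $E$. A problem going back to the work of Nachbin and Coeur\'e around 1970 asks whether the Nachbin topology $\tau_\omega$ on $\Ho(U)$ is bornological, that is, whether it agrees with $\tau_\delta$. Mujica proved that it does when $U$ is balanced and $E$ has the bounded approximation property. We show that the first hypothesis is superfluous and that the second cannot be omitted. If $E$ has the bounded approximation property, then $\tau_\omega=\tau_\delta$ for every open set $U$. On the other hand, we construct a separable reflexive space, and also a subspace of $c_0$, in which $\tau_\omega\ne\tau_\delta$ for every nonempty open set, including the whole space. The same spaces give a negative answer to the Runge approximation problem for balls in separable Banach spaces.
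\end{abstract}

\maketitle

\section*{Introduction}

In finite dimensions there is one natural topology on a space of holomorphic functions. On an open subset $U$ of an infinite dimensional Banach space there are three: the compact open topology $\tau_0$, the topology $\tau_\omega$ of Nachbin \cite{Na}, and the topology $\tau_\delta$ of Coeur\'e \cite{Co1} and Nachbin \cite{Na2}. They satisfy $\tau_0\le\tau_\omega\le\tau_\delta$ and have the same bounded sets. The first is too coarse to induce the norm topology on polynomials. The second has seminorms which are localized at compact sets. The third is bornological and barrelled, but its seminorms are hard to describe. When $\tau_\omega=\tau_\delta$ one has both advantages, and deciding when this happens is one of the basic problems of the theory; see \cite[Chapters 3 and 4]{Di}.

Dineen \cite{Di2} proved the equality for balanced open sets in spaces with an unconditional basis, and Coeur\'e \cite{Co2} treated a class of spaces which includes $L^1[0,2\pi]$. In 1997, Mujica \cite{Mu3} obtained it for balanced open sets in any separable space with the bounded approximation property. In the other direction, the topologies differ on $\Ho(\ell_\infty)$, because $\ell_\infty$ contains a closed noncompact set on which all entire functions are bounded \cite{Di1,Di2}. Separable spaces contain no such sets. Two questions remained and, to our knowledge, have been open since then. Does the equality hold for arbitrary open sets, even in $\ell_2$? Does it hold in every separable space, at least for entire functions?

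Here we answer the first question positively and the second negatively. The results belong to the study of how approximation properties of a space are reflected in its holomorphic functions. That study began with Aron and Schottenloher \cite{AS}, and was continued for $\tau_\omega$ and $\tau_\delta$ by Dineen and Mujica \cite{DM}. Aron, Maestre and Rueda \cite{AMR} and Lassalle and Turco \cite{LT} extended it to the $p$-approximation property of Sinha and Karn \cite{SK}. In \cite{LT}, which was our starting point, approximation properties are characterized by density in topologies of Nachbin type. We find that the nature of the Nachbin topology itself depends on approximation in the underlying space.

Section~1 contains the notation and the known results that we use. In Section~2 we prove three approximation lemmas for pseudoconvex Riemann domains. The first two follow the method of Gruman and Kiselman \cite{GK}, as developed for Riemann domains in \cite{Sc,Mu2,DM}. The third is an estimate of Bernstein--Walsh type, obtained in the usual way from H\"ormander's theorem.

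In Section~3 we prove the first main result, Theorem~\ref{main1}: \emph{if $E$ is separable and has the bounded approximation property, then $\tau_\omega=\tau_\delta$ on $\Ho(U;F)$ for every open set $U\subset E$ and every Banach space $F$.} The proofs for balanced sets rely on the Taylor series at the origin. We replace it by Proposition~\ref{key}, which makes a set dominating a seminorm arbitrarily thin in all but finitely many directions, while enlarging it only slightly in the others.

The last two sections are independent of Sections~2 and~3. In Section~4 we construct a kernel on an infinite torus. It is adapted to a notion of analyticity in which each group of variables decides which characters of a later group count as analytic. Analyticity defined by an order comes from Helson and Lowdenslager \cite{HL} and from the theory of Hardy martingales \cite{Ga}.

Section~5 contains the second main result, Theorem~\ref{main2}: \emph{there is a separable Banach space $E$, which may be taken reflexive or a subspace of $c_0$, such that $\tau_\omega\neq\tau_\delta$ on $\Ho(U)$ for every nonempty open set $U\subset E$.} As in the examples of Enflo \cite{En} and Davie \cite{Da}, a tensor is given one representation on a compact set and another far from all compact sets. What is new is that this is done in every degree with a single compact set. We also consider the approximation of holomorphic functions on a ball by entire functions, uniformly on a smaller ball. Lempert proved that this is possible in spaces with an unconditional basis \cite{Le1} and impossible in $\ell_\infty$ \cite{Le2}. Corollary~\ref{runge} answers in the negative the question, posed in \cite[Section 5]{Me}, of whether it is possible in all separable spaces.

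Our references for infinite dimensional holomorphy are the books \cite{Di,Mu1}.

\section{Preliminaries}

All Banach spaces are complex. We write $B_E$ for the closed unit ball of $E$, $E'$ for its dual, and $\mathcal P(^kE;F)$ for the space of continuous $k$-homogeneous polynomials. The unit circle is $\T$ and the closed unit disc is $\overline{\mathbb D}$.

A Riemann domain over $E$ is a Hausdorff space $X$ with a local homeomorphism $\xi\colon X\to E$. Let $d(x)$ be the supremum of those $r\le1$ for which $\xi$ maps a neighborhood of $x$ homeomorphically onto the open ball of center $\xi(x)$ and radius $r$. For $\|v\|<d(x)$, the point of such a neighborhood lying over $\xi(x)+v$ is written $x+v$. We have $|d(x+v)-d(x)|\le\|v\|$, and $(x+v)+v'=x+(v+v')$ whenever both sides are defined. If $X$ is pseudoconvex, then $-\log d$ is plurisubharmonic.

The space of holomorphic mappings from $X$ to a Banach space $F$ is $\Ho(X;F)$, or $\Ho(X)$ when $F=\C$. Recall that weakly holomorphic mappings are holomorphic. We write $P_kf(x)$ for the $k$-homogeneous Taylor polynomial of $f$ at $x$, and $\|f\|_A=\sup_{x\in A}\|f(x)\|$. Given a seminorm $q$ on $\Ho(X;F)$ and $A\subset X$, the notation
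$$q\prec A$$
means that there is $C>0$ with $q(f)\le C\|f\|_A$ for all $f$.

A seminorm $q$ is \emph{ported} by a compact set $K$ if $q\prec V$ for every open $V\supset K$. It is a \emph{$\delta$-seminorm} if every increasing countable open cover of $X$ has a member $V$ with $q\prec V$. These are exactly the continuous seminorms of $\tau_\omega$ and of $\tau_\delta$, respectively. If $X$ is second countable, $q$ is a $\delta$-seminorm and a neighborhood of each point is given, then $q\prec W$ for some finite union $W$ of these neighborhoods.

We shall use the following known results.

\begin{enumerate}
\item[(A)] A separable Banach space with the bounded approximation property is isomorphic to a complemented subspace of an infinite dimensional space with a Schauder basis \cite{JRZ,Pe}.

\item[(B)] A connected Riemann domain over a separable space is second countable. If $X$ is pseudoconvex, so is the part of $X$ lying over any finite dimensional subspace. If $\inf d>0$ on the $\Ho(X)$-hull of each compact set, then $X$ is pseudoconvex. Every connected open set $U\subset E$ has an envelope of holomorphy $\widehat U\supset U$. This is a connected Riemann domain to which each $f\in\Ho(U)$ has an extension $\widehat f$, and by its maximality $d(x)\ge r$ whenever the Taylor series at $x$ of all the $\widehat f$ converge on the open ball of radius $r\le1$. See \cite[Chapters XI--XIII]{Mu1}.

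\item[(C)] A second countable pseudoconvex Riemann domain $M$ over $\C^n$ is a Stein manifold. Hence it admits a proper holomorphic map into some $\C^r$. If $u$ is continuous and plurisubharmonic on $M$, then $\Ho(M)$ is $\tau_0$-dense in $\Ho(\{u<1\})$ \cite[Chapter V]{Ho}. The same holds for mappings into a Banach space $F$, since $\Ho(D)\otimes F$ is $\tau_0$-dense in $\Ho(D;F)$ for finite dimensional $D$.

\item[(D)] Let $M$ be as in (C), let $\varphi$ be continuous and plurisubharmonic on $M$, and let $\beta$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact support. There is a solution of $\bar\partial v=\beta$ with
$$\int_M|v|^2e^{-\varphi-|\xi|^2}\le C\int_M|\beta|^2e^{-\varphi-|\xi|^2},$$
where $C$ does not depend on $\varphi$ or $\beta$. This is H\"ormander's estimate \cite[Section 4.4]{Ho}, in the form valid on Stein manifolds \cite{De}.
\end{enumerate}

\section{Approximation in Riemann domains}

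In this section $E$ is an infinite dimensional space with a Schauder basis, and $X$ is a connected pseudoconvex Riemann domain over $E$. Let $\pi_n$ be the basis projections. After renorming, $\|\pi_n\|\le1$ and $\|I-\pi_n\|\le1$. Put
$$E_n=\pi_n(E),\qquad Y_n=\ker\pi_n,\qquad X_n=\xi^{-1}(E_n),\qquad y_n(x)=\xi(x)-\pi_n\xi(x).$$
The numbers $\|y_n(x)\|$ decrease to $0$. On the open set $\{\|y_n\|<d\}$ we have the holomorphic retraction $z_n(x)=x-y_n(x)$ onto $X_n$.

\begin{definition}
Let $0<c\le\frac13$. A set $A\subset X$ is an $(n,c)$-set if $\|y_n\|\le c\,d$ on $A$ and $z_n(A)$ is relatively compact in $X_n$. We call $A$ admissible if it is an $(n,\frac13)$-set for some $n$, and thin if it is an $(n,\frac19)$-set for some $n$. For an $(n,\frac19)$-set $A$ we put
$$A^{[n]}=\{z_n(x)+\lambda y_n(x)\colon x\in A,\ |\lambda|\le2\}.$$
\end{definition}

\begin{lemma}\label{sets}
Let $A$ be an $(n,c)$-set.
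\begin{enumerate}
\item[(a)] The set $\xi(A)$ is bounded and $\inf_Ad>0$. For $m\ge n$, $A$ is an $(m,c)$-set and $z_n\circ z_m=z_n$ on $A$. In particular, finite unions of admissible (thin) sets are admissible (thin).
\item[(b)] If $c=\frac19$, then $A^{[n]}$ is admissible.
\item[(c)] If $c=\frac14$, then $A+\delta B_E$ is admissible for some $\delta>0$.
\end{enumerate}
Also, let $x_0\in X$, $0<r\le d(x_0)/20$ and $W=x_0+rB_E$.
\begin{enumerate}
\item[(d)] For all large $n$, $W$ is an $(n,\frac19)$-set, $\|y_n\|\le2r$ on $W$, and $W^{[n]}\subset x_0+7rB_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in A$ and $m\ge n$ we have $(1-c)d(x)\le d(z_m(x))\le(1+c)d(x)$, so $\|y_n(x)\|\le\frac12d(z_m(x))$. The set
$$L_m=\{z+v\colon z\in\overline{z_n(A)},\ v\in E_m,\ \|v\|\le d(z)/2\}$$
is compact and contains $z_m(x)=z_n(x)+\pi_my_n(x)$. This gives (a).

In (b), the point $x'=x+(\lambda-1)y_n(x)$ satisfies $d(x')\ge\frac23d(x)$, $\|y_n(x')\|\le\frac29d(x)$ and $z_n(x')=z_n(x)$. In (c), take $\delta=\frac1{16}\inf_Ad$. If $\|v\|\le\delta$, then $\|y_n(x+v)\|\le\frac5{16}d(x)\le\frac13d(x+v)$ and $z_n(x+v)=z_n(x)+\pi_nv\in L_n$. Finally, (d) holds as soon as $\|y_n(x_0)\|\le r$.
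\end{proof}

Let $\mathcal B(X;F)$ be the space of those $f\in\Ho(X;F)$ which are bounded on all admissible sets. The next lemma is a version of the approximation step in \cite{GK,Sc,Mu2}.

\begin{lemma}\label{extension}
Let $A$ be an $(n,\frac13)$-set and let $g_k\in\Ho(X_n;\mathcal P(^kY_n;F))$ for $0\le k\le k_0$. Then the mapping $x\mapsto\sum_kg_k(z_n(x))(y_n(x))$ is a uniform limit on $A$ of elements of $\mathcal B(X;F)$.
\end{lemma}

\begin{proof}
Since $y_n\in\mathcal B(X;Y_n)$, it is enough to approximate $h_n\circ z_n$ on $A$ by elements of $\mathcal B(X;G)$, where $G$ is any Banach space and $h_n\in\Ho(X_n;G)$. Each $X_m$ has an exhaustion by compact sets. Hence there are sets $A=C_n\subset C_{n+1}\subset\cdots$ such that $C_m$ is an $(m,\frac13)$-set and every admissible set lies in some $C_m$.

Fix $\ep>0$ and suppose that $h_m\in\Ho(X_m;G)$ has been chosen. The mapping $h_m\circ z_m$ is holomorphic on the subset of $X_{m+1}$ where the continuous plurisubharmonic function $\|y_m\|/d$ is less than $1$. This function is at most $\frac12$ on the compact set $\overline{z_{m+1}(C_m)}$. By (C) there is $h_{m+1}\in\Ho(X_{m+1};G)$ with
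$$\|h_{m+1}\circ z_{m+1}-h_m\circ z_m\|_{C_m}\le2^{-m}\ep.$$
Thus $h_m\circ z_m$ converges uniformly on each admissible set, and so near each point of $X$. The limit belongs to $\mathcal B(X;G)$ and is within $\ep$ of $h_n\circ z_n$ on $A$.
\end{proof}

The lemma will be applied to Taylor expansions in the direction of $Y_n$. Given $f\in\Ho(X;F)$, let $f_k(z)$ be the restriction of $P_kf(z)$ to $Y_n$, for $z\in X_n$. If $A$ is an $(n,\frac19)$-set and $f$ is bounded on $A^{[n]}$, the Cauchy inequalities give
\begin{equation}\label{taylor}
f(x)=\sum_{k=0}^\infty f_k(z_n(x))(y_n(x))\qquad\text{uniformly on }A.
\end{equation}
For a relatively compact set $D\subset X_n$ and $0<\ep\le\frac1{10}\inf_Dd$, consider the tube
$$T_n(D,\ep)=\{z+y\colon z\in D,\ y\in Y_n,\ \|y\|\le\ep\}.$$
It is an $(n,\frac19)$-set, and $z_m$ maps it into itself for $m\ge n$.

\begin{lemma}\label{density}
Let $q$ be a $\delta$-seminorm on $\Ho(X;F)$ and let $f\in\Ho(X;F)$ be bounded on $T_n(D,\ep)$. There is $g\in\mathcal B(X;F)$ with $q(f-g)\le1$ and $\|f-g\|_{T_n(D,\ep/3)}\le1$.
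\end{lemma}

\begin{proof}
By Lemma~\ref{sets}(d), each point has a thin neighborhood $W$ such that $f$ is bounded on $W^{[m]}$ for all large $m$. Taking a finite union, we get a set $W$ with the same properties and $q\prec W$. Also, $T_n(D,\ep/3)^{[m]}\subset T_n(D,\ep)$ for $m\ge n$. So, for large $m$, the expansion \eqref{taylor} in the direction of $Y_m$ converges uniformly on $W\cup T_n(D,\ep/3)$. Now apply Lemma~\ref{extension} to its partial sums.
\end{proof}

The last lemma is finite dimensional. What matters is that the exponents do not depend on the dimension, although the constant does.

\begin{lemma}\label{BW}
Let $\psi\ge0$ be continuous and plurisubharmonic on $X_n$, and let $a<b$. Let $D\subset X_n$ be open and relatively compact, with $\psi\ge b$ on $\partial D$, and let $L\subset X_n$ be compact. There is $C>0$ with the following property. For every Banach space $G$, every bounded $h\in\Ho(D;G)$ and every $t\ge0$, there is $S_th\in\Ho(X_n;G)$ such that
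\begin{align*}
\|h(z)-S_th(z)\|&\le Ce^{-t(b-a)/2}\|h\|_D&&\text{if }z\in D\text{ and }\psi(z)\le a,\\
\|S_th(z)\|&\le Ce^{t(\psi(z)+1)}\|h\|_D&&\text{if }z\in L.
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=(b-a)/4$. The set $D\cap\{\psi\le b-\eta\}$ is compact, so there is a smooth function $\chi$, compactly supported in $D$, which equals $1$ near it. Identify $E_n$ with $\C^n$ and let $\|\cdot\|_t$ be the norm of $L^2(X_n,e^{-2t\psi-|\xi|^2})$.

For scalar $h$, let $S_th$ be the orthogonal projection of $\chi h$ onto the subspace of holomorphic functions. Then $\chi h-S_th$ is the solution of $\bar\partial v=h\bar\partial\chi$ of least norm. By (D), and since $\psi\ge0$,
$$\|\chi h-S_th\|_t\le Ce^{-t(b-\eta)}\|h\|_D,\qquad\|S_th\|_t\le C\|h\|_D,$$
with $C$ independent of $t$. Choose a radius so small that $\psi$ oscillates by at most $\min\{\eta,1\}$ on the balls of that radius centered in $L\cup\overline D$, and $\chi=1$ on those centered in $D\cap\{\psi\le a\}$. The mean value inequality on these balls gives both estimates.

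The value $S_th(z)$ is the integral of $\chi h$ against the weighted Bergman kernel. For $G$-valued $h$ we use the same integral. It commutes with the elements of $G'$, so holomorphy and the estimates follow from the scalar case.
\end{proof}

\section{The Nachbin topology on arbitrary open sets}

We keep the assumptions on $E$ and $X$ until Theorem~\ref{main1}. In the next proposition the radius $\ep$ is chosen before the dimension $n$. This order is what allows us to iterate.

\begin{proposition}\label{key}
Let $q$ be a $\delta$-seminorm on $\Ho(X;F)$, let $\psi\ge0$ be continuous and plurisubharmonic on $X$, and let $a<b$. Let $O$ be an admissible open set with $\psi\ge b$ on $\partial O$. Suppose that $q\prec A$, where $A$ is thin and
$$z_n(A)\subset O\cap\{\psi\le a\}\qquad\text{for all large }n.$$
If $0<\ep\le\frac1{10}\inf_Od$, then $q\prec T_n(O\cap X_n,\ep)$ for all large $n$.
\end{proposition}

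\begin{proof}
Choose $t>0$ with $e^{-t(b-a)/2}\le\ep/6$. By Lemma~\ref{sets}(d) and the local boundedness of $\psi$, each point has a thin neighborhood $W$ such that, for all large $n$,
\begin{equation}\label{W}
\|y_n(x)\|\,e^{t(\psi(z_n(x))+1)}\le\ep/6\qquad(x\in W).
\end{equation}
Taking a finite union, we obtain a thin set $W$ with this property and $q\prec W$.

Fix $n$ so large that \eqref{W} and the hypothesis on $z_n(A)$ hold, $A\cup W$ is an $(n,\frac19)$-set, and $O$ is an $(n,\frac13)$-set. Then $D=O\cap X_n$ is relatively compact, and its boundary in $X_n$ lies in $\partial O$. Apply Lemma~\ref{BW} with $L=\overline{z_n(W)}$.

Let $f\in\Ho(X;F)$ satisfy $\|f\|\le1$ on $T_n(D,\ep)$, and take $g$ as in Lemma~\ref{density}. The coefficients of $g$ in \eqref{taylor} satisfy $\|g_k\|_D\le2(3/\ep)^k$. By Lemma~\ref{sets}(b), $g$ is bounded on $A^{[n]}$, so a partial sum of its expansion, say up to $k_0$, is within $1$ of $g$ on $A$. Put
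$$u(x)=\sum_{k=0}^{k_0}(S_{kt}g_k)(z_n(x))(y_n(x)).$$
On $A$ we have $\|y_n\|\le1$, and the first estimate of Lemma~\ref{BW} gives
$$\|g-u\|_A\le1+\sum_k2C(\ep/6)^k(3/\ep)^k\le1+4C.$$
In the same way, the second estimate and \eqref{W} give $\|u\|_W\le4C$. By Lemma~\ref{extension} there is $\widetilde u\in\Ho(X;F)$ within $1$ of $u$ on $A\cup W$. Since $q\prec A$ and $q\prec W$, the right side of
$$q(f)\le q(f-g)+q(g-\widetilde u)+q(\widetilde u)$$
is bounded independently of $f$. The result follows by homogeneity.
\end{proof}

\begin{theorem}\label{pseudoconvex}
Let $X$ be a connected pseudoconvex Riemann domain over a Banach space with a Schauder basis. Then $\tau_\omega=\tau_\delta$ on $\Ho(X;F)$ for every Banach space $F$.
\end{theorem}

\begin{proof}
Let $q$ be a $\delta$-seminorm. There are $N$ and a nonempty $(N,\frac19)$-set $A_0$ with $q\prec A_0$. By (C), there is a proper holomorphic map $h_0\colon X_N\to\C^r$, and after scaling $|h_0|\le\frac12$ on $z_N(A_0)$. The set
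$$\widetilde O=\{x\in X\colon\|y_N(x)\|\le d(x)/4,\ |h_0(z_N(x))|\le3\}$$
is a closed $(N,\frac14)$-set. Let $O$ be the open set defined by the corresponding strict inequalities. Use Lemma~\ref{extension} to find $h\in\mathcal B(X;\C^r)$ within $\frac12$ of $h_0\circ z_N$ on $\widetilde O$, and put
$$\psi_0=\max\{8\|y_N\|/d,\ |h|\}.$$
This function is continuous and plurisubharmonic on $X$, and $\psi_0\ge2$ on $\partial O$. If $x\in A_0$ and $n\ge N$, then $\|y_N(z_n(x))\|\le d(x)/9\le d(z_n(x))/8$ and $z_N(z_n(x))=z_N(x)$. Hence $z_n(A_0)\subset O\cap\{\psi_0\le1\}$.

By Lemma~\ref{sets}(c), $h$ is bounded on some $O+\delta B_E$. Together with the Cauchy inequalities and $\inf_Od>0$, this shows that, for $j=0$,
\begin{equation}\label{uc}
\lim_{\ep\to0}\ \sup\{|\psi_j(x+v)-\psi_j(x)|\colon x\in O,\ \|v\|\le\ep\}=0.
\end{equation}

Fix $1=b_0<b_1<\cdots<2$. We construct thin sets $A_j$ and continuous plurisubharmonic functions $\psi_0\le\psi_1\le\cdots$ satisfying \eqref{uc}, such that
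$$q\prec A_j\qquad\text{and}\qquad z_n(A_j)\subset O\cap\{\psi_j\le b_{2j}\}\quad\text{for all large }n.$$
Given $A_j$ and $\psi_j$, let $O_j=O\cap\{\psi_j<b_{2j+1}\}$. Then $\psi_j\ge b_{2j+1}$ on $\partial O_j$. By \eqref{uc}, there is $0<\ep_j\le\min\{2^{-j},\frac1{10}\inf_Od\}$ such that $\psi_j\le b_{2j+2}$ on $O_j+\ep_jB_E$. This set lies in $O$, because balls are connected and $\psi_j\ge2$ on $\partial O$. Proposition~\ref{key} gives $n_j\ge N$ such that
$$q\prec A_{j+1}:=T_{n_j}(O_j\cap X_{n_j},\ep_j).$$
Put $\psi_{j+1}=\max\{\psi_j,\|y_{n_j}\|/\ep_j\}$. Then $A_{j+1}\subset O\cap\{\psi_{j+1}\le b_{2j+2}\}$, and $z_n(A_{j+1})\subset A_{j+1}$ for $n\ge n_j$. This completes the induction.

The closed sets $K_j=\widetilde O\cap\{\psi_j\le2\}$ decrease, and $q\prec K_j$ for $j\ge1$. We claim that any sequence of points $x_j\in K_j$ has a convergent subsequence. The points $z_N(x_j)$ lie in a compact set. The vectors $y_N(x_j)$ are bounded, and are within $2\ep_i$ of the finite dimensional space $E_{n_i}$ when $j>i$, so they form a relatively compact set. Along a subsequence, $z_N(x_j)\to z$ and $y_N(x_j)\to y$, with $\|y\|\le d(z)/2$. Then $x_j\to z+y$, as claimed.

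It follows that $K=\bigcap_jK_j$ is compact and that each open set containing $K$ contains some $K_j$. Thus $q$ is ported by $K$.
\end{proof}

To remove pseudoconvexity we use a standard argument of Cartan--Thullen type; compare \cite[Chapter XIII]{Mu1}.

\begin{lemma}\label{envelope}
Let $U$ be a connected open subset of $E$. There is a connected pseudoconvex Riemann domain $X\supset U$ to which every $f\in\Ho(U;F)$ has a holomorphic extension $\widehat f$, with the following property. For each compact $L\subset X$ there is a compact $K\subset U$ such that, for all small $r>0$ and all $f$,
$$\|\widehat f\,\|_{L+\frac r2B_E}\le\|f\|_{K+rB_E}.$$
\end{lemma}

\begin{proof}
Say that a compact set $K\subset U$ dominates $x\in\widehat U$ if $|\widehat f(x)|\le\|f\|_K$ for all $f\in\Ho(U)$. Suppose that this holds and that $K+rB_E\subset U$, with $r\le1$. Applying the inequality to $P_kf(\cdot)(v)$, we get
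$$|P_k\widehat f(x)(v)|\le\|f\|_{K+\overline{\mathbb D}v}\qquad(\|v\|\le r).$$
By (B), $d(x)\ge r$. For $\|v\|\le r/2$ we obtain $|\widehat f(x+v)|\le2\|f\|_{K+2\overline{\mathbb D}v}$, and the factor $2$ in front is removed by considering powers of $f$. So $K+2\overline{\mathbb D}v$ dominates $x+v$.

The dominated points therefore form an open set. Let $X$ be its component containing $U$. A compact set $L\subset X$ is a finite union of sets $x+S$, with $x,r$ as above and $S\subset\frac r2B_E$ compact. Hence one compact set $K$ dominates all points of $L$. It also dominates the $\Ho(X)$-hull of $L$, so the boundary distance of $X$ is bounded below on this hull. By (B), $X$ is pseudoconvex. The inequality in the statement has been proved for scalar functions.

If $K$ dominates $x$, there is a measure $\mu_x$ on $K$ with $\widehat f(x)=\int f\,d\mu_x$ for scalar $f$. For $F$-valued $f$, this formula defines a weakly holomorphic extension, and the inequality follows by composing with functionals.
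\end{proof}

\begin{theorem}\label{main1}
Let $E$ be a separable Banach space with the bounded approximation property. Then $\tau_\omega=\tau_\delta$ on $\Ho(U;F)$ for every open set $U\subset E$ and every Banach space $F$. In particular, $(\Ho(U;F),\tau_\omega)$ is bornological and barrelled.
\end{theorem}

\begin{proof}
Let $q$ be a $\delta$-seminorm on $\Ho(U;F)$. Suppose first that $E$ has a basis and $U$ is connected, and take $X$ from Lemma~\ref{envelope}. Then $g\mapsto q(g|_U)$ is a $\delta$-seminorm on $\Ho(X;F)$. By Theorem~\ref{pseudoconvex} it is ported by a compact set $L$, and so $q$ is ported by the corresponding set $K$.

If $U$ is not connected, then $q\prec U_1\cup\dots\cup U_s$ for finitely many components. Thus $q(f)\le\sum_iq(1_{U_i}f)$, and each term is given by a $\delta$-seminorm on $\Ho(U_i;F)$.

In general, by (A), there is a Banach space $G$ such that $E\times G$ has a basis. The $\delta$-seminorm $g\mapsto q(g(\cdot,0))$ on $\Ho(U\times G;F)$ is ported by a compact set. Considering mappings which do not depend on the second variable, we see that $q$ is ported by the projection of that set.
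\end{proof}

\section{A kernel on the infinite torus}

We turn to the counterexample, and release the notation of Sections~2 and~3. For vectors $u,v$ we write $u\cdot v=\sum_iu_iv_i$, without conjugation.

Let $N_k=k+N_0$, $d_k=N_k^5$ and $\ep_k=4\pi/N_k$ for $k\ge0$. Since $\log d!\ge d(\log d-1)$, we can fix $N_0$ so large that
\begin{equation}\label{count}
\ep_k\le\tfrac12\qquad\text{and}\qquad d_k!\ge N_{k+1}^{4d_{k+1}}\qquad(k\ge0).
\end{equation}

A \emph{node} is a finite word $\sigma$ in the letters $1,2,3,4$. Its length is $|\sigma|$ and its children are $\sigma1,\dots,\sigma4$. We write $\rho<\sigma$ if $\rho$ is a proper descendant of $\sigma$, or if $\rho$ has the smaller letter at the first place where the two words have different letters. This is a total order, in which children precede their parent. Let
$$\Omega=\prod_\sigma\T^{d_{|\sigma|}},$$
with points $w=(w_\sigma)_\sigma$ and with its Haar probability measure. A \emph{kernel} is a bounded function on $\Omega\times\Omega$. Suprema are taken over all points, and tensor products of function spaces are algebraic.

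Let $|\sigma|=k$ and divide $\T$ into $N_k$ equal half-open arcs. The \emph{label} $\ell_\sigma(w)$ records the arc containing each coordinate of $w_\sigma$. It takes $N_k^{d_k}$ values. We say that $\sigma$ \emph{agrees} at $(w,w')$ if $\ell_\sigma(w)=\ell_\sigma(w')$, and let $I_\sigma$ be the indicator kernel of this event. If $\sigma$ agrees, then
\begin{equation}\label{close}
|1-w_\sigma^\alpha(w'_\sigma)^{-\alpha}|\le2\pi\|\alpha\|_1/N_k\qquad(\alpha\in\mathbb Z^{d_k}).
\end{equation}
By \eqref{count}, we can encode the four labels of the children of $\sigma$ injectively by a permutation $\nu_\sigma(w)$ of the vector $(1,2,\dots,d_k)$.

Let $\mathcal F_\sigma$ be the algebra of bounded Borel functions of the variables $w_\rho$, $\rho<\sigma$. Let $\A_\sigma$ be the linear span of the functions
$$u(w)\,w_\sigma^\alpha,\qquad\text{where }\alpha\in\mathbb Z^{d_k},\ u\in\mathcal F_\sigma,\text{ and }u=0\text{ wherever }\alpha\cdot\nu_\sigma\le0.$$
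The space $\A_\sigma$ is closed under products and under multiplication by $\mathcal F_\sigma$. Each of its elements has integral zero in $w_\sigma$ when the other variables are fixed. Put
$$\A^m=\sum_{|\sigma|<m}\A_\sigma.$$
These functions play the role of analytic functions vanishing at the origin.

Two different permutations $\nu,\nu'$ order some pair of coordinates in opposite ways. So there is a difference $\alpha(\nu,\nu')$ of two unit coordinate vectors with $\alpha(\nu,\nu')\cdot\nu>0>\alpha(\nu,\nu')\cdot\nu'$. We make the choices so that $\alpha(\nu',\nu)=-\alpha(\nu,\nu')$. Define $H_\sigma(w,w')=0$ if all children of $\sigma$ agree, and otherwise
$$H_\sigma(w,w')=w_\sigma^\alpha(w'_\sigma)^{-\alpha},\qquad\alpha=\alpha(\nu_\sigma(w),\nu_\sigma(w')).$$
This is a symmetric kernel in $\A_\sigma\otimes\A_\sigma$. Its essential feature is that, by \eqref{close}, $|1-H_\sigma|\le\ep_k$ whenever $\sigma$ agrees and one of its children does not.

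\begin{definition}
Let $0\le\delta\le1$. An $(m,\delta)$-system is a family of kernels $(Q_\sigma)_{|\sigma|\le m}$ with the following properties. If $|\sigma|=m$, then $|1-Q_\sigma|\le3$ everywhere and $|1-Q_\sigma|\le\delta$ where $\sigma$ agrees. If $|\sigma|<m$, then
\begin{equation}\label{rec}
Q_\sigma=M_\sigma+(1-M_\sigma)H_\sigma,\qquad\text{where}\quad M_\sigma=\frac14\sum_{s=1}^4\Big(\prod_{i<s}I_{\sigma i}\Big)Q_{\sigma s}.
\end{equation}
\end{definition}

The kernel $Q_\emptyset$ at the root is almost independent of the kernels prescribed at depth $m$.

\begin{lemma}\label{limit}
There is a symmetric kernel $G$, with $|G|\le4$, such that every $(m,\delta)$-system satisfies
$$\|Q_\emptyset-G\|_\infty\le6\max\{\delta,2\ep_{\lfloor m/2\rfloor}\}+6\cdot2^{-m/2}.$$
\end{lemma}

\begin{proof}
Put $V_\sigma=1-Q_\sigma$ and $\delta_k=\max\{\delta,2\ep_k\}\le1$. At a given pair $(w,w')$, the recursion reads
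\begin{equation}\label{cases}
V_\sigma=\begin{cases}
\frac14\sum_{i=1}^4V_{\sigma i}&\text{if all children agree},\\[1mm]
\frac14(1-H_\sigma)\big(4-s+\sum_{i\le s}V_{\sigma i}\big)&\text{if $\sigma s$ is the first child that does not.}
\end{cases}
\end{equation}
By downward induction,
\begin{equation}\label{inv}
|V_\sigma|\le3\ \text{ everywhere},\qquad|V_\sigma|\le\delta_{|\sigma|}\ \text{ where $\sigma$ agrees}.
\end{equation}
Indeed, the first case is clear since $\delta_k$ decreases. In the second, the last bracket has modulus at most $(4-s)+(s-1)+3=6$, so $|V_\sigma|\le\frac32|1-H_\sigma|$.

Now compare two $(m,\delta)$-systems $Q$ and $\widetilde Q$. Let $\beta_k$ be the supremum of $|Q_\sigma-\widetilde Q_\sigma|$ over the nodes of length $k$ and all pairs $(w,w')$. Let $\theta_k$ be the same supremum restricted to the pairs where $\sigma$ agrees. From \eqref{cases},
$$\beta_k\le\tfrac12(3\theta_{k+1}+\beta_{k+1}),\qquad\theta_k\le\max\{\theta_{k+1},\ \tfrac18(3\theta_{k+1}+\beta_{k+1})\}.$$
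Hence $\max\{3\theta_k,\beta_k\}\le\max\{3\theta_{k+1},\beta_{k+1}\}$. Let $l=\lfloor m/2\rfloor$. By \eqref{inv}, $\beta_m\le6$ and $\theta_k\le2\delta_l$ for $l\le k\le m$. Thus $\beta_k\le3\delta_l+\frac12\beta_{k+1}$ for $l\le k<m$, and
$$\beta_0\le\max\{3\theta_l,\beta_l\}\le6\delta_l+6\cdot2^{-m/2}.$$

For each $m'$, consider the symmetric $(m',0)$-system with $Q_\sigma=1$ at depth $m'$. By \eqref{inv}, its restriction to depth $m\le m'$ is an $(m,2\ep_m)$-system. The last estimate shows that the root kernels of these systems converge uniformly to a kernel $G$. Applied with $\max\{\delta,2\ep_m\}$ in place of $\delta$, it also gives the stated bound.
\end{proof}

We now approximate $G$ by an element of $\A^m\otimes\A^m$ plus a remainder whose moments can be computed exactly.

\begin{proposition}\label{kernel}
Let $n\ge1$ and $\eta>0$. For every large $m$ there are a kernel $h\in\A^m\otimes\A^m$, a finite set $\Gamma$, and Borel maps $b,e$ from $\Omega$ to the Euclidean unit sphere of $\C^\Gamma$, such that:
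\begin{enumerate}
\item[(a)] $|h(w,w')+\overline{b(w)}\cdot b(w')-G(w,w')|\le\eta$ and $|\overline{b(w)}\cdot e(w')|\le\eta$ for all $w,w'$.
\item[(b)] The coordinates of $b$ belong to $\A^{m+1}$. The values of $e$ span $\C^\Gamma$, and $\zeta e$ has the same distribution as $e$ for every $\zeta\in\T$.
\item[(c)] If $u\colon\Omega\to\C^r$ has its coordinates in $\A^m$, and $\Psi$ is a polynomial of degree at most $2n$ on $\C^r\times\C^\Gamma\times\C^\Gamma$, then
$$\int_\Omega\Psi(u,b,\bar b)=\int_\Omega\Psi(0,e,\bar e).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=d_m^2$. We first choose multi-indices $\gamma_1,\dots,\gamma_D\in\mathbb N_0^{d_m}$ of total degree $4n$, such that two sums of at most $n$ of them, with repetitions allowed, are equal only if they have the same terms. This is the usual greedy construction of a Sidon set. A candidate $\gamma$ is excluded only if $j\gamma=S-S'$, where $1\le j\le n$ and $S$, $S'$ are sums of at most $n$ and $n-1$ earlier choices, respectively. This excludes at most $nD^{2n-1}=nd_m^{4n-2}$ candidates, out of at least $d_m^{4n}/(4n)!$. So the choice is possible for large $m$.

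Consider the system with
$$Q_\sigma(w,w')=\frac1D\sum_{i=1}^Dw_\sigma^{-\gamma_i}(w'_\sigma)^{\gamma_i}\qquad(|\sigma|=m).$$
By \eqref{close}, it is an $(m,8\pi n/N_m)$-system for large $m$. By Lemma~\ref{limit} we may assume that $\|Q_\emptyset-G\|_\infty\le\eta/2$.

Let $R_\sigma(w)$ be the list of labels of the earlier siblings of $\sigma$ and of the earlier siblings of its ancestors. All these nodes precede $\sigma$. Let $\Delta_\sigma$ be the indicator kernel of $R_\sigma(w)=R_\sigma(w')$. Iterating \eqref{rec} gives
\begin{equation}\label{unroll}
Q_\emptyset=h+4^{-m}\sum_{|\sigma|=m}\Delta_\sigma Q_\sigma,\qquad h=\sum_{|\sigma|<m}4^{-|\sigma|}\Delta_\sigma(1-M_\sigma)H_\sigma.
\end{equation}
The kernel $\Delta_\sigma(1-M_\sigma)$ is a polynomial in finite rank kernels involving only nodes that precede $\sigma$. So it belongs to $\mathcal F_\sigma\otimes\mathcal F_\sigma$, and $h\in\A^m\otimes\A^m$.

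For $|\sigma|=m$, the function $R_\sigma$ takes at most $\Lambda=N_m^{3md_m}$ values, which we identify with elements of $\{1,\dots,\Lambda\}$. We claim that, for large $m$, there are signs $s_{R,i}=\pm1$, for $0\le R\le\Lambda$ and $1\le i\le D$, such that
\begin{equation}\label{signs}
\Big|\frac1D\sum_{i=1}^Ds_{R,i}s_{R',i}\,\zeta^{\gamma_i}\Big|\le\frac\eta2\qquad(R\ne R',\ \zeta\in\T^{d_m}).
\end{equation}
Choose them independently at random. For fixed $R,R',\zeta$, Hoeffding's inequality shows that the left side exceeds $\eta/4$ with probability at most $4\exp(-D\eta^2/64)$. Restrict the coordinates of $\zeta$ to the $N_m$-th roots of unity. There are then $\exp(O(m^6\log m))$ triples, while $D\ge m^{10}$. So some choice gives the bound $\eta/4$ for all of them. Passing to arbitrary $\zeta$ costs at most $8\pi n/N_m$, which proves the claim.

Let $\Gamma=\{(\sigma,i)\colon|\sigma|=m,\ 1\le i\le D\}$ and put
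$$b_{\sigma,i}(w)=\frac{s_{R_\sigma(w),i}\,w_\sigma^{\gamma_i}}{\sqrt{4^mD}},\qquad e_{\sigma,i}(w)=\frac{s_{0,i}\,w_\sigma^{\gamma_i}}{\sqrt{4^mD}}.$$
The contribution of $\sigma$ to $\overline{b(w)}\cdot b(w')$ is $4^{-m}Q_\sigma(w,w')$ if $R_\sigma(w)=R_\sigma(w')$, and has modulus at most $4^{-m}\eta/2$ otherwise. With \eqref{unroll}, this gives the first inequality in (a). The second follows from \eqref{signs} with $R'=0$.

Since $\gamma_i\cdot\nu_\sigma>0$ everywhere, $b_{\sigma,i}\in\A_\sigma$. The coordinates of $e$ are nonzero multiples of distinct characters, all of total degree $4n$. This proves (b).

For (c), write $u=\sum_{|\sigma|<m}u_\sigma$, where $u_\sigma$ has coordinates in $\A_\sigma$. Go through the nodes of length at most $m$, from last to first. At $\sigma$, replace $u_\sigma$ by $0$ if $|\sigma|<m$, and replace $b_\sigma=(b_{\sigma,i})_i$ by $e_\sigma=(e_{\sigma,i})_i$ if $|\sigma|=m$. At that moment, the term being replaced is the only one which depends on $w_\sigma$. We check that the integral in $w_\sigma$ does not change.

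If $|\sigma|<m$, this holds because every nonconstant monomial in $u_\sigma$ belongs to $\A_\sigma$. If $|\sigma|=m$, consider a monomial of degree $j$ in $b_\sigma$ and $j'$ in $\bar b_\sigma$, with $j+j'\le2n$. Its integral vanishes unless the two corresponding sums of multi-indices are equal. In that case $j=j'\le n$ and the sums have the same terms, so the signs cancel. In both cases the integral is the same as for $e_\sigma$.
\end{proof}

\section{Separable spaces where the topologies differ}

Let $\lambda$ be either $c_0$ or $\ell_2$. If $x$ belongs to a $\lambda$-sum of finite dimensional spaces, we write $|x|_n$ for the norm of its $n$-th component. Thus $|x|_n\le\|x\|$, and $|x|_n\to0$ uniformly on compact sets.

\begin{proposition}\label{space}
There are a closed subspace $E_0$ of a $\lambda$-sum of finite dimensional spaces, a balanced compact set $K_0\subset E_0$, and, for each $n\ge1$, Borel maps $x_n,y_n\colon\Omega\to E_0$ and $x_n',y_n'\colon\Omega\to E_0'$ with finite dimensional ranges, such that:
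\begin{enumerate}
\item[(a)] $x_n(w)\in K_0$ and $\|x_n'(w)\|\le1$.
\item[(b)] $\|y_n(w)\|=1$, $y_n'(w)(y_n(w))=1$, and $|y_n'(w)(x)|\le|x|_n$ for all $x\in E_0$.
\item[(c)] If $k\le n$ and $\Psi$ is a polynomial on $E_0\times E_0'$ which is $k$-homogeneous in each variable, then
$$\int_\Omega\Psi(x_n,x_n')=\int_\Omega\Psi(y_n,y_n').$$
It suffices that $\Psi$ be defined on the product of the spans of the ranges involved.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{kernel} for each $n$, with $\eta=4^{-n}$ and depths $m_1<m_2<\cdots$. We obtain $h_n,\Gamma_n,b_n,e_n$, and the finite rank kernels
$$G_n(w,w')=h_n(w,w')+\overline{b_n(w)}\cdot b_n(w').$$
Let $S_n$ be the finite dimensional space spanned by the functions $G_l(w,\cdot)$, $G_l(\cdot,w)$ and the coordinates of $b_l$, for $w\in\Omega$ and $l\le n$. Let $\Sigma_n$ be the space of pairs $(a,v)\in S_n\times\C^{\Gamma_n}$ such that
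\begin{equation}\label{constraint}
a-v\cdot b_n-v'\cdot\bar b_n\in\A^{m_n}\qquad\text{for some }v'\in\C^{\Gamma_n}.
\end{equation}
For $x=(a_l,v_l)_l\in\prod_l\Sigma_l$, put $a_0=0$ and
$$|x|_l=\max\{2^l\|a_l-a_{l-1}\|_\infty,\ \|v_l\cdot e_l\|_\infty\}.$$
Let $E_0$ consist of those $x$ with $(|x|_l)_l\in\lambda$, with the norm of that sequence. Since the values of $e_l$ span $\C^{\Gamma_l}$, the expression $\|v\cdot e_l\|_\infty$ is a norm. The map $x\mapsto(a_l-a_{l-1},v_l)_l$ identifies $E_0$ with a subspace of a $\lambda$-sum of the spaces $S_l\times\C^{\Gamma_l}$. This subspace is closed, because each condition \eqref{constraint} involves finitely many components.

Define $x_n(w)$ and $J_nv$, for $v\in\C^{\Gamma_n}$, by giving their pairs $(a_l,v_l)$:
$$
\begin{array}{c|ccc}
&l<n&l=n&l>n\\ \hline
\rule{0pt}{14pt}x_n(w)&(G_l(\cdot,w),0)&(G_n(w,\cdot),\overline{b_n(w)})&(G_n(w,\cdot),0)\\[1mm]
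J_nv&(0,0)&(v\cdot b_n,v)&(v\cdot b_n,0)
\end{array}
$$
These pairs satisfy \eqref{constraint}. For $l\le n$ this follows from the definition of $G_l$. For $l>n$ it holds because the coordinates of $b_n$ belong to $\A^{m_l}$. Put $y_n(w)=J_n\overline{e_n(w)}$ and
$$x_n'(w)(x)=a_n(w),\qquad y_n'(w)(x)=v_n\cdot e_n(w).$$

Since $G$ is symmetric, the function $a_l$ of $x_n(w)$ is within $4^{-l}$ of $G(w,\cdot)$ for $l\le n$. Also $\|\overline{b_n(w)}\cdot e_n\|_\infty\le4^{-n}$. Hence $x_n(w)$ belongs to the balanced compact set
$$K_0=\{x\in E_0\colon|x|_l\le20\cdot2^{-l}\text{ for all }l\}.$$
Moreover $|a_n(w)|\le\sum_l2^{-l}|x|_l\le\|x\|$, and (a) follows. For (b), note that $|y_n(w)|_l=0$ if $l\ne n$, while $2^n\|\overline{e_n(w)}\cdot b_n\|_\infty\le2^{-n}$ and $\|\overline{e_n(w)}\cdot e_n\|_\infty=\overline{e_n(w)}\cdot e_n(w)=1$.

We prove (c). The pairs of $x_n(w)-J_n\overline{b_n(w)}$ are $(G_l(\cdot,w),0)$ for $l<n$ and $(h_n(w,\cdot),0)$ for $l\ge n$. They depend linearly on finitely many functions of $w$ belonging to $\A^{m_n}$, which we may take linearly independent. Thus
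$$x_n=\phi+J_n\bar b_n,\qquad\phi\in\A^{m_n}\otimes E_0.$$
Using a basis of $\Sigma_n$, choose $v'$ in \eqref{constraint} to depend linearly on $(a,v)$. Define $L,L'\colon\C^{\Gamma_n}\to E_0'$ by $Lc(x)=v_n\cdot c$ and $L'c(x)=v_n'\cdot c$. Then
$$x_n'=\phi'+Lb_n+L'\bar b_n,\qquad\phi'\in\A^{m_n}\otimes E_0'.$$
By Proposition~\ref{kernel}(c),
$$\int_\Omega\Psi(x_n,x_n')=\int_\Omega\Psi(J_n\bar e_n,\ Le_n+L'\bar e_n).$$
Expand the last integrand. Every term involving $L'$ has higher degree in $\bar e_n$ than in $e_n$, so its integral vanishes by Proposition~\ref{kernel}(b). The remaining term is $\Psi(y_n,y_n')$.
\end{proof}

We now define the space. Fix a sequence $(j_n)_n$ in which every positive integer occurs infinitely often. Let $Z_n$ be the finite dimensional space of polynomials on $E_0$ spanned by the powers $\varphi^n$, where $\varphi$ is in the span of the ranges of $x_n'$ and $y_n'$. Give $Z_n$ the supremum norm over
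$$\{x\in E_0\colon\|x\|\le1,\ |x|_n\le j_n^{-2}\}.$$
Then $\|x_n'(w)^n\|\le1$ and $\|y_n'(w)^n\|\le j_n^{-2n}$. Let $Z$ be the $\lambda$-sum of the spaces $Z_n$, and put
$$E=E_0\times Z,\qquad K=K_0\times\bigcup_n2^{-n}B_{Z_n},$$
with the maximum norm on $E$. The set $K$ is compact. The space $E$ is separable. It is reflexive if $\lambda=\ell_2$, and isomorphic to a closed subspace of $c_0$ if $\lambda=c_0$.

Let $U\subset E$ be open, with $0\in U$. For $f\in\Ho(U)$, let $f_{n,1}(x,z)$ be the part of $P_{n+1}f(0)$ which is $n$-homogeneous in $x$ and linear in $z$. By Proposition~\ref{space}(c), we may define
$$u_n(f)=\int_\Omega f_{n,1}\big(y_n,(y_n')^n\big)=\int_\Omega f_{n,1}\big(x_n,(x_n')^n\big).$$
The Cauchy inequalities, applied to each of the two expressions, give
\begin{align}
|u_n(f)|&\le\rho^{-1}(\rho j_n^2)^{-n}\,\|f\|_{\rho B_E}&&\text{if }\rho B_E\subset U,\label{ball}\\
|u_n(f)|&\le\rho^{-1}(2/\rho)^n\,\|f\|_{\rho K}&&\text{if }\rho K\subset U.\label{compact}
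\end{align}
For $z=(z_l)_l\in Z$, put $\Theta_n(x,z)=z_n(x)$. This is a continuous polynomial on $E$, and
\begin{equation}\label{test}
u_n(\Theta_n)=1,\qquad|\Theta_n(x,z)|\le\|z\|\max\{\|x\|,\ j_n^2|x|_n\}^n.
\end{equation}

\begin{theorem}\label{main2}
For the separable space $E$ just defined, $\tau_\omega\ne\tau_\delta$ on $\Ho(U)$ for every nonempty open set $U\subset E$. Thus there are a separable reflexive space and a closed subspace of $c_0$ in which $(\Ho(U),\tau_\omega)$ is never bornological for $U\neq\emptyset$.
\end{theorem}

\begin{proof}
We may assume that $0\in U$. For $j\ge1$ and $t>0$, put
$$q_{j,t}(f)=\sum_{n\colon j_n=j}t^n|u_n(f)|.$$
Say that $t$ is \emph{good for $j$} if $q_{j,t}$ is a finite seminorm ported by a compact subset of $U$. By \eqref{compact}, all small $t$ are good. Any positive number smaller than a good one is good. Let
$$s_j=\sup\{t\le j\colon t\text{ is good for }j\},\qquad t_j=\frac j{j+1}\,s_j,\qquad q=\sum_j2^{-j}q_{j,t_j}.$$
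Each $t_j$ is good for $j$. If $\rho B_E\subset U$ and $j\ge2/\rho$, then \eqref{ball} and $t_j\le j$ give
$$q_{j,t_j}(f)\le\rho^{-1}\|f\|_{\rho B_E}.$$
The finitely many remaining terms of $q$ are ported by compact sets. Each $f$ is bounded on some $\rho B_E$, so $q$ is finite. Likewise, any increasing countable open cover of $U$ has a member containing some $\rho B_E$, and a later member containing also the compact sets needed for $j<2/\rho$. So $q$ is a $\delta$-seminorm.

Suppose that $q$ is ported by a compact set $L\subset U$. Then so is each $q_{j,t_j}$. We first show that $(t_j)_j$ is bounded. Choose $M>1$ with $L\subset(M-1)B_E$, and fix $j$. For large $n$ we have $|x|_n\le1/(2j^2)$ whenever $(x,z)\in L$. If also $j_n=j$, then \eqref{test} gives $|\Theta_n|\le M^{n+1}$ on $L+\frac1{2j^2}B_E$. Hence
$$t_j^n\le q_{j,t_j}(\Theta_n)\le C_jM^{n+1}$$
for infinitely many $n$, and so $t_j\le M$.

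Next we show that all the $t_j$ can be increased by a fixed factor. Choose $\ep>0$ so that the compact set
$$L'=\{((1+\zeta)x,z)\colon(x,z)\in L,\ |\zeta|\le2\ep\}$$
lies in $U$. For $f\in\Ho(U)$, let $D_kf(x,z)$ be the coefficient of $\zeta^k$ in the expansion of $f((1+\zeta)x,z)$ at $\zeta=0$. Then $D_kf\in\Ho(U)$ and $u_n(D_kf)=\binom nku_n(f)$. Given an open set $W$ with $L'\subset W\subset U$, let
$$V=\{(x,z)\colon((1+\zeta)x,z)\in W\text{ for all }|\zeta|\le2\ep\}.$$
This is an open neighborhood of $L$, and $\|D_kf\|_V\le(2\ep)^{-k}\|f\|_W$. By the binomial formula,
$$q_{j,(1+\ep)t_j}(f)=\sum_{k\ge0}\ep^kq_{j,t_j}(D_kf)\le C_{j,V}\sum_{k\ge0}2^{-k}\|f\|_W.$$
So $(1+\ep)t_j$ is good for $j$. But for large $j$ we have $s_j<(1+\ep)t_j\le(1+\ep)M\le j$, contrary to the definition of $s_j$. Therefore $q$ is not $\tau_\omega$-continuous.
\end{proof}

The functionals $u_n$ also obstruct Runge approximation. Since the radius below is arbitrary, the failure persists under every equivalent norm.

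\begin{corollary}\label{runge}
For every $0<\rho<1$ there is a holomorphic function $f$ on the open unit ball of $E$ such that $f-g$ is unbounded on $\rho B_E$ for every $g\in\Ho(E)$.
\end{corollary}

\begin{proof}
Choose $j$ with $\rho j^2\ge2$, and let $f=\sum_{j_n=j}\Theta_n$. If $\|x_0\|<r<1$, then $\max\{\|x\|,j^2|x|_n\}\le r$ for all $x$ near $x_0$ and all large $n$. By \eqref{test}, the series converges locally uniformly on the open unit ball, and $u_n(f)=1$ whenever $j_n=j$. If $g$ is entire, then $u_n(g)\to0$, by \eqref{compact} applied on $4K$. If $f-g$ were bounded on $\rho B_E$, then \eqref{ball} would give $u_n(f-g)\to0$ along $j_n=j$, a contradiction.
\end{proof}

\begin{remark}{\rm
The space $E_0$, and therefore $E$, fails the approximation property. Indeed, if $T$ is a compact operator on $E_0$, Proposition~\ref{space} with $k=1$ gives
$$\sup_{x\in K_0}\|x-Tx\|\ge\Big|\int_\Omega x_n'(x_n-Tx_n)\Big|=\Big|1-\int_\Omega y_n'(Ty_n)\Big|\longrightarrow1.$$
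Every Banach space has the $p$-approximation property for $p\le2$ \cite{SK}, so for these $p$ it cannot replace the hypothesis of Theorem~\ref{main1}. We do not know whether the approximation property, or the $p$-approximation property for some $p>2$, is sufficient.}
\end{remark}

\end{document}
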